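\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{Difference Sets are Not Multiplicatively Closed:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkredov showed that the difference set $D=A-A$ of a finite set $A\subset\R$ satisfies
$|DD|,|D/D|\gg |D|^{1+1/12}\log^{-1/4}|D|$. We obtain the stronger bound
$|DD|,|D/D|\gg|D|^{1+1/10}$ by a one-page double count, whose only tools are the
pigeonhole principle, Rolle's theorem and the Cauchy--Schwarz inequality. A short
supplement recovers the form of Shkredov's theorem that involves the ratios of triples of $A$.
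\end{abstract}

\section{Introduction}
\label{sec:intro}

For finite sets $A,B\subset\R$ we write $A+B$, $A-B$, $AB$ and $A/B$ for the sets of all
numbers $a+b$, $a-b$, $ab$ and $a/b$, where $a\in A$, $b\in B$ and division by zero is
excluded. The sum--product phenomenon suggests that a set built by subtraction has to grow
under multiplication. Roche-Newton and Zhelezov \cite{RZ} found an estimate of this kind
for $A-A$ with a subpolynomial gain. A power gain is the main result of Shkredov's paper
\cite{Sh}. To state it, put
$$
  R[A]=\Big\{\frac{a_2-a}{a_1-a} ~:~ a,a_1,a_2\in A,\ a_1\ne a\Big\}.
$$

\begin{theorem}[Shkredov]
\label{t:Sh}
If $A\subset\R$ is finite, $|A|\ge2$ and $D=A-A$, then
\begin{equation}\label{f:Sh1}
  |DD|,\ |D/D|\gg |D|^{5/6}|R[A]|^{1/4}\gg |D|^{5/6}|A|^{1/2}\log^{-1/4}|A|,
\end{equation}
and consequently
\begin{equation}\label{f:Sh2}
  |DD|,\ |D/D|\gg |D|^{1+1/12}\log^{-1/4}|D|.
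\end{equation}
\end{theorem}

The proof in \cite{Sh} combines the identity $R[A]=1-R[A]$ with three outside results: the
Szemer\'edi--Trotter Theorem, the Pl\"unnecke--Ruzsa inequality, and Jones's lower bound for
$|R[A]|$, which comes from counting collinear triples \cite{J,RN}. The later treatments known
to us, for general sumsets \cite{SZ} and for general fields \cite{MPRRS,Zhi}, also rely on
incidence theorems and on lower bounds for such sets of ratios. We use none of these
ingredients to prove the following.

\begin{theorem}
\label{t:main}
If $A\subset\R$ is finite, $|A|\ge2$ and $D=A-A$, then
$$
  |DD|,\ |D/D|\gg |D|^{4/5}|A|^{3/5}\ge |D|^{1+1/10}.
$$
\end{theorem}

Since $|D|\le|A|^2$, we have $|D|^{4/5}|A|^{3/5}\ge|D|^{5/6}|A|^{1/2}$. So Theorem
\ref{t:main} contains both (\ref{f:Sh2}) and the bound in terms of $|A|$ from (\ref{f:Sh1}),
with better exponents and no logarithms. The bound in terms of $|R[A]|$ follows separately
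from the same pigeonhole lemma.

\begin{theorem}
\label{t:R}
If $A\subset\R$ is finite, $|A|\ge2$ and $D=A-A$, then
$$
  |DD|,\ |D/D|\gg |D|^{3/4}|R[A]|^{3/8}.
$$
In particular, the first inequality of (\ref{f:Sh1}) holds.
\end{theorem}

Here is the idea behind Theorem \ref{t:main}. Suppose that $P=DD$ is not much larger than $D$,
and measure distances in $P$ by counting elements. Replacing $a$ by the next element of $A$
typically moves a product $u(a-b)$ by $O(|P|/|A|)$ places. If two such moves start at the same
point and have nearby values of $b$, then they typically end only $O(|P|/|A|^2)$ places apart.
This leaves few possible pairs of endpoints. But the quotient of the two endpoints is a
cross-ratio, and Rolle's theorem shows that these cross-ratios seldom coincide.

Several ideas are borrowed. The maps $x\mapsto u(x-b)$ are the lines of Elekes \cite{E}.
Counting neighbours that stay close in rank is due to Solymosi \cite{So}; see also \cite{ST}.
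The closest relatives of our argument are the squeezing arguments of Hanson, Roche-Newton and
Senger \cite{HRS} and of Roche-Newton and Wong \cite{RW} (see also \cite{Lu}), which build on
\cite{RSSS}. Cross-ratios of neighbouring pairs already occur there, and \cite{RW} shows that
they take many values by means of the Elekes--Szab\'o theorem. We instead count their
coincidences over all gaps of $A$ at once, in the spirit of Szemer\'edi's count of isosceles
triangles (see \cite{Er}).

Section \ref{sec:prelim} contains the pigeonhole lemma, and Section \ref{sec:proof} proves
Theorem \ref{t:main}. A reader who wants the growth of $DD$ and $D/D$ in terms of $|A|$ and
$|D|$ can stop there. Theorem \ref{t:R} is proved in Section \ref{sec:R}. The second inequality
of (\ref{f:Sh1}) is just Jones's bound. We never use it, but we include its proof in the
appendix, so that every assertion of Theorem \ref{t:Sh} is proved here from scratch. Our
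arguments depend on the order of $\R$ and do not address the results of \cite{Sh} on prime fields.

The constants implied by $\ll$ and $\gg$ are absolute, and $\log$ means $\log_2$.

\section{Preliminaries}
\label{sec:prelim}

The \emph{rank} of an element $p$ of a finite set $P\subset\R$ is
$\rho(p)=|\{x\in P: x\le p\}|$. A \emph{chain} is a finite sequence of points of $\Z^2$ along
which each coordinate is strictly monotone. A \emph{step} is a pair of consecutive points of a chain.

\begin{lemma}
\label{l:chain}
Suppose that a chain of $k$ points lies in an axis-parallel rectangle of width $w$ and height
$h$, and let $t\ge1$. Then at least $k-3t$ of its steps move by at most $w/t$ horizontally and
by at most $h/t$ vertically.
\end{lemma}

\begin{proof}
The horizontal moves add up to at most $w$, so at most $t$ of them exceed $w/t$. Likewise, at
most $t$ vertical moves exceed $h/t$. At least $k-1-2t\ge k-3t$ steps remain.
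\end{proof}

\section{The proof of the main result}
\label{sec:proof}

\begin{proposition}
\label{p:main}
Let $n\ge1$, let $b_1<\dots<b_n<a_0<\dots<a_n$ be real numbers, and let $U$ be a finite
nonempty set of positive reals. Then the set $P$ of all products $u(a_i-b_j)$, $u\in U$, satisfies
$$
  |P|\gg |U|^{4/5}n^{3/5}.
$$
\end{proposition}

\begin{proof}
Put $K=|P|/|U|\ge1$. We have to show that $n^3\ll K^5|U|$. This is clear if $n<8K$, so assume
that $t:=n/(8K)\ge1$. Ranks are taken in $P$.

\medskip
\emph{Short edges.} Call a triple $(i,j,u)$ with $0\le i<n$, $1\le j\le n$, $u\in U$ an
\emph{edge}. Its \emph{tail} and \emph{head} are
$$
  p=u(a_i-b_j)\qquad\text{and}\qquad q=u(a_{i+1}-b_j),
$$
and its length is $\rho(q)-\rho(p)>0$. For fixed $j$ and $u$, the lengths of the $n$ edges
telescope to less than $|P|$. Hence at least half of all $n^2|U|$ edges have length at most
$2|P|/n$. We call these edges \emph{short}.

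\medskip
\emph{Forks.} Sort the short edges into at most $n|P|$ classes according to the pair $(i,p)$.
Within a class, $j$ determines the edge, and the head
\begin{equation}\label{f:head}
  q=p\,\frac{a_{i+1}-b_j}{a_i-b_j}=p\Big(1+\frac{a_{i+1}-a_i}{a_i-b_j}\Big)
\end{equation}
increases strictly with $j$. So the points $(j,\rho(q))$ of a class form a chain in a rectangle
of width $n$ and height $2|P|/n$. Two consecutive edges of a class, with indices $j<j'$ and heads
$q<q'$, form a \emph{fork} if
\begin{equation}\label{f:fork}
  j'-j\le 8K\qquad\text{and}\qquad \rho(q')-\rho(q)\le 16K|P|/n^2 .
\end{equation}
Summing Lemma \ref{l:chain} over the classes, we see that the number $F$ of forks satisfies
$$
  F\ge n^2|U|/2-3t\cdot n|P|=n^2|U|/8 .
$$
A fork is determined by its first edge, and therefore by $(i,j,q)$. In particular, $F\le n^2|U|$.
Call $(i,q,q')$ the \emph{type} of the fork. By (\ref{f:fork}), the number $T$ of types satisfies
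$$
  T\le n\cdot|P|\cdot 16K|P|/n^2=16K^3|U|^2/n .
$$

\medskip
\emph{Forks of equal type.} Take two different forks of the same type $(i,q,q')$, with indices
$j<j'$ and $l<l'$. Then $j\ne l$. Computing $q'/q$ from (\ref{f:head}) for each of the two forks,
we get
$$
  \frac{(a_{i+1}-b_{j'})(a_i-b_j)}{(a_{i+1}-b_j)(a_i-b_{j'})}
  =\frac{(a_{i+1}-b_{l'})(a_i-b_l)}{(a_{i+1}-b_l)(a_i-b_{l'})},
$$
that is,
\begin{equation}\label{f:Rolle}
  f(a_i)=f(a_{i+1}),\qquad\text{where}\quad
  f(x)=\frac{(x-b_{j'})(x-b_l)}{(x-b_j)(x-b_{l'})}.
\end{equation}
The function $f$ is smooth on $[a_0,a_n]$, and it is not constant because it has a pole at $b_j$.
The cubic terms in the numerator of $f'$ cancel, so $f'$ has at most two zeros. By Rolle's
theorem, for given $j,j',l,l'$ equation (\ref{f:Rolle}) holds for at most two values of $i$.

By (\ref{f:fork}) there are at most $(8Kn)^2$ choices of $j,j',l,l'$. Once they and $i$ are
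fixed, there are at most $|U|$ choices of $q\in(a_{i+1}-b_j)U$, and then both forks are
determined. Thus the number $E$ of ordered pairs of forks of equal type, identical pairs
included, satisfies
$$
  E\le F+2(8Kn)^2|U|\ll K^2n^2|U| .
$$
Finally, the Cauchy--Schwarz inequality gives
$$
  n^4|U|^2\ll F^2\le TE\ll K^5n|U|^3 ,
$$
and so $n^3\ll K^5|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $|A|\ge3$. Put $n=\lfloor(|A|-1)/2\rfloor$ and choose
$b_1<\dots<b_n<a_0<\dots<a_n$ in $A$. Let $U$ consist of the positive elements of $D$, or of
their reciprocals. Then $|U|=(|D|-1)/2$, and $P\subseteq DD$ or $P\subseteq D/D$, respectively.
Proposition \ref{p:main} gives the first inequality, and $|D|\le|A|^2$ gives the second.
\end{proof}

\begin{remark}
Proposition \ref{p:main} does not require the $a_i$ and the $b_j$ to come from the same set. So
it also gives $|SS|,|S/S|\gg|S|^{1+1/10}$ for $S=A+A$. Indeed, we may assume that $A$ is large
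and, after a reflection, that it has $n+1\gg|A|$ positive elements $a_i$. Take the $b_j$ to be
the negatives of $n$ of them, and take $U$ or $U^{-1}$ to be the larger of the positive parts of
$S$ and $-S$.
\end{remark}

\section{The set $R[A]$}
\label{sec:R}

Lemma \ref{l:chain} immediately yields the well-known easy incidence bound for Cartesian
products (compare \cite{So,ST}).

\begin{lemma}
\label{l:lines}
Let $X\subset\R$ be finite, let $\mathcal L$ be a finite set of lines, none of them parallel to
an axis, and let $t\ge1$. Then the number $I$ of incidences between $X\times X$ and $\mathcal L$
is at most $3t|\mathcal L|+2|X|^4/t^2$.
\end{lemma}

\begin{proof}
Replace each coordinate by its rank in $X$. The points on a line, read from left to right,
become a chain in a square of side $|X|$. By Lemma \ref{l:chain}, these chains together have at
least $I-3t|\mathcal L|$ steps that move by at most $|X|/t$ in each coordinate. There are at
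most $|X|^2\cdot 2(|X|/t)^2$ possible steps of this kind, and each determines its line.
\end{proof}

The next proof keeps Shkredov's observation that $r$ and $1-r$ both lie in $D/D$ when
$r\in R[A]$. We avoid the Pl\"unnecke--Ruzsa inequality by multiplying numerator and denominator
by a common factor, as in the proof of Ruzsa's triangle inequality (compare also \cite{KS}).

\begin{proof}[Proof of Theorem \ref{t:R}]
Let $U$ consist of the nonzero elements of $D$, or of their reciprocals, so that $P:=UD$ is $DD$
or $D/D$. Let $\mathcal L$ consist of the lines $x/q+y/q'=1$ with $q,q'\in P\setminus\{0\}$.
For each $r\in R[A]$ fix a representation $r=(a_2-a)/(a_1-a)$ and put $d=a_1-a$. Then $d$,
$rd=a_2-a$ and $(1-r)d=a_1-a_2$ all lie in $D$. Hence for any $u,v\in U$ the point
$$
  (x,y)=\big(urd,\ v(1-r)d\big)\in P\times P
$$
lies on the line with $q=ud$ and $q'=vd$. This incidence determines $r=x/q$, then $d$, and then
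$u$ and $v$. Lemma \ref{l:lines} with $X=P$ and $t=|P|^{2/3}$ now gives
$$
  |R[A]|\,(|D|-1)^2\le 5|P|^{8/3},
$$
which is the first claim. Since $|P|\ge|D|$, it follows that
$|P|\ge|D|^{1/3}|P|^{2/3}\gg|D|^{5/6}|R[A]|^{1/4}$.
\end{proof}

\section{Appendix}
\label{sec:appendix}

The second inequality of (\ref{f:Sh1}) is equivalent to the following bound of Jones \cite{J}.
The proof is the standard count of collinear triples \cite{ER,RN}, with Lemma \ref{l:lines} in
place of the Szemer\'edi--Trotter Theorem.

\begin{proposition}
\label{p:Jones}
If $A\subset\R$ is finite and $|A|\ge2$, then $|R[A]|\gg|A|^2/\log|A|$.
\end{proposition}

\begin{proof}
For $k\ge2$ let $m_k$ be the number of lines, not parallel to an axis, that contain at least $k$
points of $A\times A$. Then $m_k\le128|A|^4/k^3$. For $k\le3$ this follows from $m_k\le|A|^4$,
and for $k\ge4$ it follows from Lemma \ref{l:lines} with $t=k/4$. If two triples $(a,a_1,a_2)$
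and $(a',a_1',a_2')$ give the same element of $R[A]$, then $(a_2,a_2')$ lies on the line through
$(a,a')$ and $(a_1,a_1')$, and this line is not parallel to an axis. So the number of such pairs
of triples is
$$
  \ll\sum_{k=2}^{|A|}k^2m_k\ll|A|^4\log|A| .
$$
There are $|A|^2(|A|-1)$ triples, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Together, Theorem \ref{t:R} and Proposition \ref{p:Jones} also give
$|DD|,|D/D|\gg|D|^{1+1/8}\log^{-3/8}|D|$. In \cite[Section 6]{Sh} the exponent $1+1/8$ is reached
for $D/D$ only, with the factor $\log^{-5/8}|D|$.

\begin{thebibliography}{99}

\bibitem{E} G. Elekes, \emph{On the number of sums and products}, Acta Arith. 81 (1997), 365--367.

\bibitem{ER} G. Elekes and I. Z. Ruzsa, \emph{Few sums, many products}, Studia Sci. Math. Hungar.
40 (2003), 301--308.

\bibitem{Er} P. Erd\H{o}s, \emph{On some problems of elementary and combinatorial geometry},
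Ann. Mat. Pura Appl. 103 (1975), 99--108.

\bibitem{HRS} B. Hanson, O. Roche-Newton and S. Senger, \emph{Convexity, superquadratic growth,
and dot products}, arXiv:2109.14177.

\bibitem{J} T. G. F. Jones, \emph{New quantitative estimates on the incidence geometry and growth
of finite sets}, PhD thesis, arXiv:1301.4853.

\bibitem{KS} S. V. Konyagin and I. D. Shkredov, \emph{New results on sums and products in $\R$},
Proc. Steklov Inst. Math. 294 (2016), 78--88.

\bibitem{Lu} Z. Lu, \emph{A dot-product bound from separate growth-minimizing bases},
arXiv:2609.06730.

\bibitem{MPRRS} B. Murphy, G. Petridis, O. Roche-Newton, M. Rudnev and I. D. Shkredov,
\emph{New results on sum-product type growth over fields}, arXiv:1702.01003.

\bibitem{RN} O. Roche-Newton, \emph{A short proof of a near-optimal cardinality estimate for the
product of a sum set}, arXiv:1502.05560.

\bibitem{RW} O. Roche-Newton and E. Wong, \emph{Convexity, squeezing, and the Elekes--Szab\'o
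theorem}, arXiv:2205.14059.

\bibitem{RZ} O. Roche-Newton and D. Zhelezov, \emph{A bound on the multiplicative energy of a sum
set and extremal sum-product problems}, arXiv:1410.1156.

\bibitem{RSSS} I. Z. Ruzsa, G. Shakan, J. Solymosi and E. Szemer\'edi, \emph{On distinct
consecutive differences}, in Combinatorial and Additive Number Theory IV, Springer, 2021.

\bibitem{Sh} I. D. Shkredov, \emph{Difference sets are not multiplicatively closed}, Discrete
Analysis 2016:17, arXiv:1602.02360.

\bibitem{SZ} I. D. Shkredov and D. Zhelezov, \emph{On additive bases of sets with small product
set}, arXiv:1606.02320.

\bibitem{So} J. Solymosi, \emph{On sum-sets and product-sets of complex numbers}, J. Th\'eor.
Nombres Bordeaux 17 (2005), 921--924.

\bibitem{ST} J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations},
Proc. 23rd Annual Symposium on Computational Geometry, ACM, 2007, 227--231.

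\bibitem{Zhi} Yao Zhi, \emph{Incidence methods for algebraic expanders over arbitrary fields},
arXiv:2611.24034.

\end{thebibliography}

\end{document}
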